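# A short proof that there are continuum many bi-Lipschitz classes of Delone sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magazinov proved that the Delone sets in $\mathbb R^d$, $d\ge2$, form continuum many bi-Lipschitz classes. We give a short, self-contained proof. The sets are defined by an explicit rule on digits. The argument uses the pigeonhole principle, one variance computation, and a count of points in a cube. It does not assume the Burago–Kleiner–McMullen theorem, which it yields as a special case.

## 1. Introduction

A set $X\subset\mathbb R^d$ is a *Delone set* if the distances between its distinct points are bounded away from $0$ and every point of $\mathbb R^d$ is within a bounded distance of $X$. A map $f$ is *$L$-bi-Lipschitz* if
$$L^{-1}|x-y|\le |f(x)-f(y)|\le L|x-y|$$
for all $x,y$ in its domain, where $|\cdot|$ is the Euclidean norm. Two Delone sets are *equivalent* if there is a bi-Lipschitz bijection between them.

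**Theorem** (Magazinov [6]). *For every $d\ge2$, the set of equivalence classes of Delone sets in $\mathbb R^d$ has the cardinality of the continuum.*

### Previous work

Answering a question of Gromov, Burago and Kleiner [1] and independently McMullen [7] showed that there are at least two classes. They construct a density that is *non-realisable*, meaning that it is not the Jacobian of a bi-Lipschitz map. They then pass to Delone sets by a limiting argument.

Cortez and Navas [2] gave a discrete proof of that result, written out for $d=2$. It counts lattice points enclosed by curves that approximate the images of boundaries of squares. Haynes [5] recently gave a finite-scale planar version that uses winding numbers. See [8] for a survey.

I know of two earlier proofs that there are uncountably many classes.

- Magazinov [6] imports the stretching lemma of [1] and iterates it through a nested construction. He obtains a contradiction from two estimates for the boundary area of an image, using a packing argument and an isoperimetric inequality. A second recursive construction encodes binary sequences in the gaps between patches.
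- Dymond and Kaluža [3] obtain an uncountable inequivalent family from a non-realisable density. Their sets can moreover be matched with $\mathbb Z^d$ with arbitrarily slowly growing displacement.

### What is new

The contribution is the proof, which quotes no result from the works above. It makes three simplifications.

1. **The shape of an image is never studied.** To compare two neighbouring cubes under $f$, we pull a lattice translation back to the domain, forming the injection $y\mapsto f^{-1}(f(y)+w)$. All counting then takes place in an ordinary cube. This replaces the Jacobians, limits, plane topology and isoperimetry of the earlier proofs, and it works identically in every dimension.
2. **There is no induction on scales.** Each patch is given by a one-line rule with one parameter. A pigeonhole argument selects a scale, and the variance identity supplies all the rigidity needed.
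3. **Passing from two classes to continuum many takes one paragraph.** A bi-Lipschitz map preserves large distances from the origin up to a bounded factor, so it suffices to switch patches on and off.

Several underlying ideas are due to others. Thin checkerboards at many scales, and the principle that nearly maximal stretching forces nearly constant increments, come from [1]; see also [7]. Our patches resemble the discrete ones of [2]. The use of far-apart finite patches whose images must contain an exceptional point comes from [6], and Lemma 2 below plays the role of Lemma 6 there. The easy upper bound rests on an observation of Garber [4], which we reprove.

Sections 2–4 contain the whole proof. Section 5 is optional and recovers the refinement in [3].

## 2. The patches

Fix $d\ge2$ and let $e=(1,0,\dots,0)$. For $n\in\mathbb N=\{1,2,\dots\}$ put
$$M=10n,\qquad N_n=M^{n+3},\qquad B_n=\mathbb Z^d\cap[N_n,2N_n)^d .$$
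For $x\in B_n$, write the first two coordinates $x_1,x_2$ in base $M$, with leading zeros. The digit *in position $k$* is the coefficient of $M^k$. Colour $x$ as follows.

> Find the lowest position in which $x_2$ has the digit $0$. Colour $x$ **black** if the digit of $x_1$ in that position is even, and **white** otherwise.

The $n$-th *patch* is obtained by giving each black point a twin:
$$P_n=B_n\cup\{x+\tfrac12e:\ x\in B_n\text{ is black}\}\ \subset\ [N_n,2N_n)^d .$$

At each of $n$ scales, the colouring has rows of cubes that are alternately mostly black and mostly white.

**Lemma 1.** *Let $1\le k\le n$, $\ell=M^k$, $a\in M\ell\,\mathbb Z^d$ and $j\ge 0$. Suppose that the cube*
$$Q_j=a+j\ell e+\{0,1,\dots,\ell-1\}^d \tag{1}$$
*lies in $B_n$. If $j$ is even, at least $90\%$ of its points are black. If $j$ is odd, at least $90\%$ are white.*

*Proof.* Let $x\in Q_j$. In position $k$, the digit of $x_2$ is $0$ and the digit of $x_1$ is $j \bmod M$. The latter has the parity of $j$, since $M$ is even. So $x$ has the stated colour unless $x_2$ has a $0$ in one of the $k$ lower positions. For each such position this happens on a fraction $1/M$ of $Q_j$, and $k/M\le 1/10$. ∎

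## 3. A large patch cannot be mapped into the lattice

Call a set $X$ *admissible* if $\mathbb Z^d\subset X\subset\mathbb Z^d\cup(\mathbb Z^d+\frac12e)$. Every admissible set is a Delone set.

**Lemma 2.** *Let $L\ge1$, and let $n$ be sufficiently large in terms of $d$ and $L$. Let $X,Y$ be admissible, with $X\cap[N_n,2N_n)^d=P_n$. Then no $L$-bi-Lipschitz bijection $f:X\to Y$ satisfies $f(P_n)\subset\mathbb Z^d$.*

*Proof.* Suppose that $f$ is such a bijection. The constants in $O(\cdot)$ depend only on $d$ and $L$.

**Step 1: choose a scale and a row of cubes.** For $1\le k\le n+2$ let
$$s_k=\max\left\{\frac{|f(x+M^ke)-f(x)|}{M^k}\ :\ x,\ x+M^ke\in B_n\right\}\in[0,L].$$
Since $\sum_{k=1}^n(s_k-s_{k+2})\le s_1+s_2\le2L$, we can fix $k\in\{1,\dots,n\}$ with
$$s_k-s_{k+2}\le 2L/n. \tag{2}$$
Put $\ell=M^k$ and $h=M^{k+2}$. Choose $p$ with $p,\ p+he\in B_n$ and $|f(p+he)-f(p)|=s_{k+2}h$.

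Round each coordinate of $p$ down to a multiple of $M\ell$ to get a point $a$, and define $Q_0,\dots,Q_{M^2}$ by (1). Since $M\ell$ divides $N_n$, both $a$ and $a+he$ lie in $B_n$. As $B_n$ is a union of cubes of the grid of mesh $\ell$, all of $Q_0,\dots,Q_{M^2}$ lie in $B_n$.

**Step 2: the increments of $f$ along the row are nearly constant.** On $T=Q_0\cup\dots\cup Q_{M^2-1}$ define
$$V(x)=\frac{f(x+\ell e)-f(x)}{\ell},\qquad v=\operatorname*{avg}_{x\in T}V(x).$$
Then $|V(x)|\le s_k$ on $T$, so $|v|\le s_k$. Telescoping in the direction $e$ gives
$$v=\operatorname*{avg}_{x\in Q_0}\frac{f(x+he)-f(x)}{h}.$$
Every $x\in Q_0$ is within $\sqrt d\,M\ell$ of $p$. Hence each term of this average is within $2L\sqrt d/M$ of the vector $(f(p+he)-f(p))/h$, whose length is $s_{k+2}$. By (2),
$$0\le s_k-|v|\le \frac{2L}{n}+\frac{2L\sqrt d}{M}=O(1/n).$$
The variance identity now gives
$$\operatorname*{avg}_{T}|V-v|^2=\operatorname*{avg}_{T}|V|^2-|v|^2\le s_k^2-|v|^2\le 2L\,(s_k-|v|)=O(1/n).$$
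The cubes with even index make up half of $T$. So for some even $j<M^2$, the average of $|V-v|^2$ over $Q_j$ is also $O(1/n)$. By Markov's inequality, at least $90\%$ of the points $x\in Q_j$ satisfy
$$|V(x)-v|=O(1/\sqrt n). \tag{3}$$
By Lemma 1, at least $80\%$ of the points of $Q_j$ are black and satisfy (3). Let $G\subset P_n$ consist of these points and their twins. Then
$$\#G\ge1.6\,\ell^d .$$

**Step 3: push $G$ into the next cube, where it does not fit.** Choose $w\in\mathbb Z^d$ with $|w-\ell v|\le\sqrt d$. Since $f(G)+w\subset\mathbb Z^d\subset Y$, the formula
$$g(y)=f^{-1}\bigl(f(y)+w\bigr)$$
defines an injection $g:G\to X$.

Each $y\in G$ equals $x$ or $x+\frac12e$ for some $x\in Q_j$ satisfying (3). Therefore
$$\begin{aligned}
|g(y)-(x+\ell e)|&\le L\,|f(y)+w-f(x+\ell e)|\\
&\le L\bigl(|f(y)-f(x)|+|w-\ell v|+\ell\,|v-V(x)|\bigr)\\
&=O(1+\ell/\sqrt n).
\end{aligned}$$
Here $x+\ell e\in Q_{j+1}$ and $\ell\ge n$. So $g(G)$ lies within distance $r$ of $Q_{j+1}$, for some positive integer $r=O(\ell/\sqrt n)$.

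Every point of $X$ within distance $r$ of $Q_{j+1}$ has the form $z$ or $z+\frac12e$, where $z$ lies in the lattice cube of $(\ell+2r)^d$ points concentric with $Q_{j+1}$. Since $j+1$ is odd, Lemma 1 shows that the points $z\in Q_{j+1}$ account for at most $1.1\,\ell^d$ points of $X$. Each other $z$ accounts for at most two. As $g$ is injective,
$$1.6\,\ell^d\le\#G\le1.1\,\ell^d+2\bigl((\ell+2r)^d-\ell^d\bigr)=\bigl(1.1+O(1/\sqrt n)\bigr)\ell^d .$$
This is false for large $n$. ∎

## 4. Proof of the theorem

**Lower bound.** For $I\subset\mathbb N$ define the admissible set
$$X_I=\mathbb Z^d\cup\bigcup_{n\in I}P_n .$$
Since $N_{n+1}\ge10nN_n$, the boxes $[N_n,2N_n)^d$ are disjoint. Thus $X_I\cap[N_n,2N_n)^d=P_n$ for $n\in I$.

**Claim.** *If $I\setminus J$ is infinite, then $X_I$ and $X_J$ are not equivalent.*

Suppose that $f:X_I\to X_J$ is an $L$-bi-Lipschitz bijection. The points of $P_m$ have norms between $N_m$ and $2\sqrt d\,N_m$. So for $n\in I$ and $y\in P_n$,
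$$N_n/L-|f(0)|\ \le\ |f(y)|\ \le\ 2\sqrt d\,LN_n+|f(0)| .$$
For large $n$, the left side exceeds $2\sqrt d\,N_{n-1}$ and the right side is less than $N_{n+1}$. Then $f(P_n)$ meets no $P_m$ with $m\ne n$. If also $n\notin J$, it follows that $f(P_n)\subset\mathbb Z^d$. Taking $n\in I\setminus J$ large contradicts Lemma 2 and proves the claim.

Now enumerate the rationals as $q_1,q_2,\dots$, and put $I(t)=\{n:q_n<t\}$ for $t\in\mathbb R$. If $s<t$, then $I(t)\setminus I(s)$ is infinite. Hence the Delone sets $X_{I(t)}$, $t\in\mathbb R$, are pairwise inequivalent.

**Upper bound.** Given a Delone set, rescale it so that distinct points are at least $2\sqrt d$ apart, and round all coordinates down to integers. Rounding changes the difference $x-y$ of two distinct points by a vector of length at most $\sqrt d\le\frac12|x-y|$. It is therefore a $2$-bi-Lipschitz bijection onto its image, which is again a Delone set. So every class contains a subset of $\mathbb Z^d$, and there are only continuum many such subsets. ∎

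The case $I=\mathbb N$, $J=\varnothing$ of the claim says that $X_{\mathbb N}$ is not equivalent to $\mathbb Z^d$. This is the theorem of Burago–Kleiner and McMullen.

## 5. Slowly growing displacement

Moving the patches further out recovers the refinement of Dymond and Kaluža [3].

**Corollary.** *Let $d\ge2$, and let $\phi:(0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There are continuum many pairwise inequivalent Delone sets $X\subset\mathbb R^d$, each with a bijection $u:X\to\mathbb Z^d$ such that $|u(x)-x|\le\phi(R)$ whenever $|x|\le R$.*

*Proof.* Choose integers $R_n\ge N_n$ with $R_{n+1}\ge10nR_n$ and $\phi(R_n)\ge N_1+\dots+N_n$. In the definition of $X_I$, replace $P_n$ by $P_n+R_ne$. The translated boxes are disjoint, and the points of the $n$-th patch have norms between $R_n$ and $3\sqrt d\,R_n$. The claim follows as before, with Lemma 2 applied to $X_I-R_ne$.

For $x\in X_I$, let $c(x)$ be the number of points of $X_I\setminus\mathbb Z^d$ on the ray $\{x-te:t\ge0\}$. Put $u(x)=\lfloor x\rfloor+c(x)e$, rounding coordinatewise. On each lattice line parallel to $e$, this map sends consecutive points of $X_I$ to consecutive points of $\mathbb Z^d$, so it is a bijection.

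The $n$-th patch contributes at most $N_n$ to $c(x)$, and contributes nothing unless $R_n\le|x|$. Hence, for $|x|\le R$,
$$|u(x)-x|\le c(x)\le\sum_{n:\,R_n\le R}N_n\le\phi(R).\qquad ∎$$
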